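# Exact scattering of bulk particles by critical domain walls and the force on degenerate walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universe modelled as a two-field domain wall in five-dimensional Minkowski space can be accelerated by the bulk particles that strike it. Earlier calculations of this effect keep the fluctuation of only one field. We treat the coupled problem, and solve it in closed form at all energies for the critical wall with $\lambda=4\mu$. For nearly critical walls this gives an explicit tunnelling law below the barrier, and infinitely many perfect mirrors above it. For every $\lambda/\mu$ we show that the force of fast particles is fixed by the area under the orbit of the wall in field space, which is largest in the critical limit. We also classify the walls that feel no force.

PACS numbers: 11.27.+d, 11.10.Lm, 03.65.Nk, 98.80.Cq

## 1 Introduction

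Solitons of nonlinear field theories exchange momentum with the waves that cross them. With one scalar field, the problem reduces to a Schrödinger equation that can often be solved. With two fields it becomes a matrix equation, and exact solutions are rare even when the soliton is known explicitly.

A standard example is the model of Bazeia and collaborators [1], which has two couplings $\lambda$ and $\mu$. Its Bogomol'nyi–Prasad–Sommerfield (BPS) walls form a family of equal tension [2,3], labelled by a degeneracy parameter $c_0$. As $c_0$ approaches a critical value, the wall splits into two distant critical walls. Brito, Cruz and Oliveira [4] proposed that collisions of bulk particles with a wall of this model accelerate our universe. De Souza Dutra, Amaro de Faria and Hott [5] extended the proposal to the degenerate family. From the shape of an effective potential they argued that, for $\lambda=4\mu$, the reflection is greatest at the critical value.

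These papers, and the later work [6], set the fluctuation of one field to zero. This is inconsistent with the linearized equations whenever both background fields are present. The coupled operator has been studied by heat-kernel expansions [7] and by numerical integration of its Jost solutions [8]. For $\lambda=4\mu$, its Feshbach resonances have been estimated by treating the channel coupling as a perturbation [9]. As far as we know, closed-form scattering states were available only when a constant rotation decouples the fields, that is, for the one-field wall and for $\lambda=\mu$.

Here we keep both fluctuations. Our main result is an exact diagonalization of the fluctuation operator of the critical wall with $\lambda=4\mu$. Matrix Darboux transformations are a known tool [10], and the first of the two that we use is the usual BPS factorization. The new ingredient is the second one.

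In the second section we present the model, solve the critical wall, and then treat nearly critical walls and fast particles for arbitrary $\lambda/\mu$. The third section contains final comments.

## 2 Domain walls, bulk particles and acceleration

**The model.** The potential is $V=\frac12(W_\phi^2+W_\chi^2)$, with
$$W=\phi\left[\lambda(\phi^2/3-a^2)+\mu\chi^2\right],\qquad \lambda,\mu,a>0 .$$
We measure fields in units of $a$ and energies in units of $2\mu a$, and put $\sigma=\lambda/\mu$. With $x$ the coordinate normal to the wall, the BPS equations are
$$\phi'=\tfrac12\left[\sigma(1-\phi^2)-\chi^2\right],\qquad \chi'=-\phi\chi . \tag{1}$$

We call $(\pm1,0)$ the outer vacua and $(0,\sqrt\sigma)$ the inner vacuum. Up to translation and $\chi\to-\chi$, the BPS walls from $(-1,0)$ to $(1,0)$ are the following [2,3]. There is the one-field wall $\phi=\tanh(\sigma x/2)$, $\chi=0$. There is also a family with $\phi$ odd, $\chi$ even and $h=\chi(0)\in(0,\sqrt\sigma)$, whose orbits are
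$$\phi^2=\chi^\sigma\int_\chi^h(\sigma-v^2)\,v^{-\sigma-1}\,dv . \tag{2}$$
The parameter $c_0$ of [5] increases with $h$. The orbit with $h=\sqrt\sigma$ and $\phi>0$ is the critical wall, which joins the inner vacuum to $(1,0)$.

Consider a fluctuation $\psi=(\delta\phi,\delta\chi)^T$ of frequency $\Omega$ and momentum $\mathbf p$ along the wall, and let $\omega^2=\Omega^2-\mathbf p^2$. It obeys $H\psi=\omega^2\psi$, where
$$H=-\partial^2+U,\qquad U=M^2-M',\qquad M=\begin{pmatrix}\sigma\phi&\chi\\ \chi&\phi\end{pmatrix}. \tag{3}$$
Refs. [4–6] keep only $U_{22}$. We shall need
$$U_{12}=(\sigma+2)\phi\chi,\qquad U_{11}-U_{22}=(\sigma^2-1)\phi^2-(\sigma-1)\phi' . \tag{4}$$

In the outer vacua, species 1 ($\delta\phi$) has mass $\sigma$ and species 2 ($\delta\chi$) has mass $1$. In the inner vacuum both masses are $\sqrt\sigma$. The normal momenta are
$$k_1=\sqrt{\omega^2-\sigma^2},\qquad k_2=\sqrt{\omega^2-1},\qquad q=\sqrt{\omega^2-\sigma}.$$
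They are positive in open channels and positive imaginary in closed ones. We exclude the thresholds, where one of them vanishes.

Let $R_{ij}$ and $T_{ij}$ be the probabilities that species $j$ is reflected or transmitted as species $i$, and let $R_j=\sum_iR_{ij}$. The mean momentum that one particle gives to a wall between outer vacua is
$$f_j=\sum_{i\ \rm open}\left[(k_j+k_i)R_{ij}+(k_j-k_i)T_{ij}\right]. \tag{5}$$
For a particle that hits the critical wall from the outer side, the transmitted momentum is $q$ instead of $k_i$. A negative $f_j$ means that the wall is pulled towards the source, a known possibility when channels have different masses [11].

**The critical wall for $\lambda=4\mu$.** Let $\sigma=4$, and call the normal coordinate $s$. The critical wall is
$$\phi=z\equiv\frac1{1+e^{-2s}},\qquad \chi=2\sqrt{1-z},$$
so that $z'=2z(1-z)$ and $\chi'=-z\chi$. Introduce the matrix
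$$N=\begin{pmatrix}6+2z&2\chi\\ 2\chi&-6-z\end{pmatrix}. \tag{6}$$
Direct multiplication gives
$$M^2=\begin{pmatrix}16z^2-4z+4&5z\chi\\5z\chi&z^2-4z+4\end{pmatrix},\qquad M'=\begin{pmatrix}8z(1-z)&-z\chi\\-z\chi&2z(1-z)\end{pmatrix},$$
$$N^2=\begin{pmatrix}4z^2+8z+52&2z\chi\\2z\chi&z^2-4z+52\end{pmatrix},\qquad N'=\begin{pmatrix}4z(1-z)&-2z\chi\\-2z\chi&-2z(1-z)\end{pmatrix}.$$
Hence $M^2+M'=N^2-N'-48$, and $N^2+N'$ is diagonal. In terms of operators,
$$H=(M-\partial)(M+\partial),\qquad (M+\partial)(M-\partial)=(N-\partial)(N+\partial)-48,$$
$$D\equiv(N+\partial)(N-\partial)-48=-\partial^2+\begin{pmatrix}4+12z&0\\0&4-6z+3z^2\end{pmatrix}. \tag{7}$$
Therefore $Q=(M-\partial)(N-\partial)$ satisfies
$$HQ=QD,\qquad Q^\dagger Q=D(D+48),\qquad QQ^\dagger=H(H+48). \tag{8}$$
For $\omega>0$, $Q$ is thus a bijection from the solutions of $Dy=\omega^2y$ to those of $H\psi=\omega^2\psi$. It preserves boundedness in both directions, because its coefficients are bounded and bounded solutions have bounded derivatives.

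The two potentials in (7) have the Rosen–Morse form [12]
$$4+(m_j^2-4)z-4\ell_j(\ell_j+1)z(1-z),$$
with $(m_1,\ell_1)=(4,0)$ and $(m_2,\ell_2)=(1,\tfrac12)$. Put $\nu_j=-i(k_j+q)/2$. The solution that behaves as $e^{ik_js}$ for $s\to+\infty$ is
$$y_j=z^{-iq/2}(1-z)^{-ik_j/2}\,{}_2F_1(\nu_j-\ell_j,\ \nu_j+\ell_j+1;\ 1-ik_j;\ 1-z). \tag{9}$$
For $s\to-\infty$, Gauss's connection formula gives $y_j\sim\alpha_j(q)e^{iqs}+\alpha_j(-q)e^{-iqs}$, where
$$\alpha_j(q)=\frac{\Gamma(1-ik_j)\,\Gamma(-iq)}{\Gamma(\nu_j-\ell_j)\,\Gamma(\nu_j+\ell_j+1)} . \tag{10}$$
For $\omega<2$ we keep only the first, growing, term.

It remains to apply $Q$ to plane waves. Let $e_1,e_2$ be the unit vectors. At $+\infty$ we have $M={\rm diag}(4,1)$ and $N={\rm diag}(8,-7)$, so $Q$ multiplies $e^{ik_js}e_j$ by
$$\Lambda_1=(4-ik_1)(8-ik_1),\qquad \Lambda_2=-(1-ik_2)(7+ik_2).$$
At $-\infty$ it acts on waves proportional to $e^{iqs}$ as the matrix
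$$G(q)=\begin{pmatrix}iq-4&-6\\-6&iq+4\end{pmatrix}\begin{pmatrix}iq-2&0\\0&iq+2\end{pmatrix}. \tag{11}$$
In open channels, both $|\Lambda_j|^2$ and $G^\dagger G$ equal $\omega^2(\omega^2+48)$. So $Q$ rescales all fluxes by the same factor, and it does not mix species in the outer vacuum.

When $k_j$ and $q$ are real, the reflection probability is therefore the scalar one, $|\alpha_j(-q)/\alpha_j(q)|^2$. We evaluate it with
$$|\Gamma(it-\ell)\Gamma(it+\ell+1)|^2=\frac{\pi^2}{\sin^2\pi\ell+\sinh^2\pi t}\qquad(t\ \text{real}).$$
For $1<\omega<2$ no flux can enter the inner vacuum. We have proved the following.

**Result 1.** *For $\lambda=4\mu$, the scattering states of the critical wall are the images under $Q$ of those of the diagonal operator (7). A particle arriving from the outer vacuum is reflected without change of species. One has $R_2=1$ for $1<\omega<2$, and*
$$R_2=\frac{\cosh^2\frac\pi2(k_2-q)}{\cosh^2\frac\pi2(k_2+q)}\quad(\omega>2),\qquad R_1=\frac{\sinh^2\frac\pi2(q-k_1)}{\sinh^2\frac\pi2(q+k_1)}\quad(\omega>4). \tag{12}$$
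*The transmitted wave is polarized along the $j$-th column of $G(-q)$. In particular, a transmitted $\chi$ particle emerges as $\delta\phi$ with probability $36/(\omega^2+48)$.*

The momentum transfer is $f_2=2k_2$ below the barrier $\omega=2$. Above it,
$$f_j=k_j-q+(k_j+q)R_j . \tag{13}$$
Light particles always push this wall, since $k_2>q$. At high energy $f_2\simeq3/(2\omega)$, although $R_2$ is exponentially small. Heavy particles always pull it. Indeed, with $\rho=(q-k_1)/(q+k_1)\in(0,1)$, the monotonicity of $\sinh t/t$ gives $R_1<\rho^2$, so $f_1=(q+k_1)(R_1-\rho)<0$.

The second potential in (7) happens to equal $U_{22}$. Thus the one-field equation of [5] yields the correct $R_2$ for this particular wall. It misses the polarization (11), which matters as soon as two critical walls are joined.

**Nearly critical walls.** Now let $\sigma\ne1$ be arbitrary, fix $\omega>\min(1,\sigma)$, and let $\delta=\sqrt\sigma-h\to0$. Fix the origin of $s$ on the critical wall. Define $L>0$ by requiring $\chi(L)$ to equal the critical profile at $s=0$, and put $s=x-L$.

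With $w=\sqrt\sigma-\chi$, Eq. (2) gives $\chi^2\phi^2=\sigma(w^2-\delta^2)(1+O(w))$. Hence
$$L=\int_{\chi(L)}^h\frac{d\chi}{\chi\phi}=\frac1{\sqrt\sigma}\ln\frac1\delta+O(1). \tag{14}$$

Let $F$ be a matrix solution whose $j$-th column behaves as $e^{ik_js}e_j$ at $+\infty$. Such solutions exist whenever $U$ differs from its limit by an integrable matrix, by Levinson's theorem [13]. The contraction argument that constructs them also makes them continuous in the $L^1$ norm of that difference. If one channel is closed, the open column is defined only up to a multiple of the closed one. This freedom does not affect (16) below.

With $\Sigma={\rm diag}(1,-1)$ we have $U(-x)=\Sigma U(x)\Sigma$. So $\tilde F(x)=\Sigma F(-x)\Sigma$ is the corresponding solution at $-\infty$, and the constant Wronskian is
$$\mathcal W=\tilde F^TF'-\tilde F'^TF=\Sigma\left(F^T\Sigma F'+F'^T\Sigma F\right)_{x=0}. \tag{15}$$
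A unit wave incident from the left in channel $j$ has the form $F\tau$. Its Wronskian with $\tilde F$, evaluated at $-\infty$, gives $\mathcal W\tau=2ik_je^{-ik_jL}e_j$. If $\mathcal W$ is invertible, then for open channels
$$T_{ij}=4k_ik_j\,|(\mathcal W^{-1})_{ij}|^2 . \tag{16}$$

We estimate $F$ at $x=0$ in two steps. First fix $S>0$. On $s\ge-S$ the difference between the wall and the critical wall tends to zero uniformly and in $L^1$, because $(1,0)$ is an attracting node of (1). So $F$ can be chosen to converge there to the solution $F_*$ of the critical wall. Write
$$F_*\sim A_+e^{iqs}+A_-e^{-iqs}\qquad(s\to-\infty),$$
omitting the second term if $\kappa\equiv{\rm Im}\,q>0$.

Next consider $0\le x\le x_1=L-S$. There $\|U-\sigma\|\le C(\phi+\sigma-\chi^2)$, and (1) gives
$$\int_0^{x_1}\phi\,dx=\ln\frac h{\chi(x_1)},\qquad \int_0^{x_1}(\sigma-\chi^2)\,dx\le2\phi(x_1)+\sigma\ln\frac h{\chi(x_1)} .$$
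As $\delta\to0$, these bound $\int_0^{x_1}\|U-\sigma\|\,dx$ by a number $\eta(S)$ that vanishes for $S\to\infty$. The free transfer matrix over a distance $d$ has norm $O(e^{\kappa d})$. By Gronwall's inequality, propagation from $x_1$ to $0$ differs from free propagation by $O(\eta e^{\kappa x_1})$. The data at $x_1$ are $O(e^{\kappa S})$. Letting first $\delta\to0$ and then $S\to\infty$, we obtain from (15)
$$\mathcal W=2iq\,\Sigma\left(e^{-2iqL}A_+^T\Sigma A_+-e^{2iqL}A_-^T\Sigma A_-\right)+o(e^{2\kappa L}). \tag{17}$$

Suppose that $\omega<\sqrt\sigma$, so that $\kappa>0$ and only the lighter species is open. If $A_+v=0$ with $v\neq0$, then $F_*v$ decays at $-\infty$ and carries no flux. It then has no open component at $+\infty$, so it is a bound state. Thus $A_+$ is invertible unless $\omega^2$ is an eigenvalue of the critical wall. In the invertible case, (16) and (17) give a transmission probability $O(e^{-4\kappa L})$, which (14) converts into a power of $\delta$.

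For $\sigma=4$ everything is explicit. The walls are [2,5]
$$\phi=\frac{b\sinh2x}{1+b\cosh2x},\qquad \chi^2=\frac4{1+b\cosh 2x},\qquad b=\sqrt{1-16c_0},$$
so $b\cosh2L=1$ and $e^{-4L}\sim\frac14-4c_0$. Regard $\alpha$ and $\Lambda$ as diagonal matrices. Result 1 gives $A_\pm=G(\pm q)\,\alpha(\pm q)\,\Lambda^{-1}$, and (11) gives $G^T\Sigma G=-\omega^2\Theta(q)$, where
$$\Theta(q)=\begin{pmatrix}(iq-2)(iq-10)&48\\48&-(iq+2)(iq+10)\end{pmatrix},\qquad \det\Theta=-(\omega^2+48)^2 .$$
Hence $\mathcal W=-2iq\omega^2\,\Sigma\Lambda^{-1}Z\Lambda^{-1}+o(e^{2\kappa L})$, with
$$Z=e^{-2iqL}\alpha(q)\Theta(q)\alpha(q)-e^{2iqL}\alpha(-q)\Theta(-q)\alpha(-q). \tag{18}$$
By (10), $\alpha(q)$ is invertible for all $\omega>1$ off the thresholds. For $\omega<2$ only the first term of (18) is present, and it can be inverted directly.

For $\omega>2$, put $r=\alpha(-q)\alpha(q)^{-1}$ and $X=\Theta(q)^{-1}r\,\Theta(-q)\,r$. Then
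$$Z=e^{-2iqL}\alpha(q)\,\Theta(q)\,(1-e^{4iqL}X)\,\alpha(q).$$
The matrix $\Theta/(\omega^2+48)$ is unitary, while $|r_1|\le1$ and $|r_2|<1$. So $\|Xv\|=\|v\|\ne0$ would require both $v$ and $\Theta(-q)v$ to be multiples of $e_1$. This is impossible because $\Theta_{21}=48$. Thus $\|X\|<1$, and $Z^{-1}$ is bounded uniformly in $L$.

Finally, let $2<\omega<4$. The first column of $F$ is then real, as are $y_1$ and $\Lambda_1$. So $\mathcal W_{11}$ is a real continuous function of $L$, and
$$\mathcal W_{11}=4q\omega^2\Lambda_1^{-2}\,{\rm Im}\left[e^{-2iqL}\alpha_1(q)^2\,\Theta_{11}(q)\right]+o(1).$$
For large $L$ it changes sign near every zero of this sinusoid. By (16), $T_{22}=4k_2^2|\mathcal W_{11}/\det\mathcal W|^2$ vanishes exactly at those sign changes. It stays bounded away from zero at the extrema of the sinusoid. We collect these conclusions.

**Result 2.** *Let $\sigma\neq1$ and $\min(1,\sigma)<\omega<\sqrt\sigma$, and put $\kappa=\sqrt{\sigma-\omega^2}$. Unless $\omega^2$ is an eigenvalue of the critical wall, the lighter species is reflected with probability $1-O(\delta^{4\kappa/\sqrt\sigma})$.*

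*For $\lambda=4\mu$ and fixed $\omega$, the following hold as $c_0\to1/16$.*

*(i) For every $1<\omega<2$,*
$$1-R_2=\left[\frac{k_2(\kappa+2)(\kappa+10)}{\kappa\,(\omega^2+48)\,|\alpha_2(i\kappa)|^2}\right]^2\left(\tfrac14-4c_0\right)^{\kappa}(1+o(1)). \tag{19}$$

*(ii) For $\omega>2$, $\omega\ne4$, and open channels $i,j$,*
$$T_{ij}=\frac{k_ik_j}{q^2}(\omega^2+48)^2\,|(Z^{-1})_{ij}|^2+o(1). \tag{20}$$

*(iii) For $2<\omega<4$, $R_2$ has no limit. It equals exactly one along an infinite sequence of values of $c_0$, for which the ratio of successive values of $1-16c_0$ tends to $e^{-2\pi/q}$.*

The perfect mirrors in (iii) are transmission zeros of Fano type [14]. They occur in the energy range of the resonances studied in [9]. The one-field equation cannot produce them, because a scalar short-range potential on the line always transmits above threshold.

**Fast particles.** Now fix any $\sigma>0$ and any wall between the outer vacua, and let $\omega\to\infty$. Put $u=U-{\rm diag}(\sigma^2,1)$ and $K={\rm diag}(k_1,k_2)$. The matrix $u$ and all its derivatives decay exponentially. Variation of constants, with $\psi=K^{-1/2}(e^{iKx}\gamma_++e^{-iKx}\gamma_-)$, gives
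$$\gamma_\pm'=\mp\tfrac i2\,e^{\mp iKx}K^{-1/2}uK^{-1/2}\left(e^{iKx}\gamma_++e^{-iKx}\gamma_-\right). \tag{21}$$
The $n$-th term of the iterated series for the transfer matrix is bounded by $(C/\omega)^n/n!$.

Consider a term that takes $\gamma_\pm$ into $\gamma_\mp$. Shifting all its integration points by a common amount $\xi$ multiplies its exponentials by $e^{\pm i(k_i+k_j)\xi}$. Repeated integration by parts in $\xi$ shows that it decays faster than any power of $\omega$. The same then holds for the reflection amplitudes. Up to such errors, the transmission matrix $t$ is the block that takes $\gamma_+$ into $\gamma_+$.

In this block, the second-order term that passes through $\gamma_-$ oscillates in the distance between its two points. One integration by parts makes it $O(\omega^{-3})$. Since $k_2-k_1=(\sigma^2-1)/(2\omega)+O(\omega^{-3})$, the phases in the other second-order term can be dropped at the same cost. Thus
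$$t_{12}=-\frac i{2\omega}\int u_{12}\,e^{i(k_2-k_1)x}dx-\frac1{4\omega^2}\iint_{x>y}\left[u_{11}(x)u_{12}(y)+u_{12}(x)u_{22}(y)\right]dx\,dy+O(\omega^{-3}).$$
By (1) and (4), $u_{12}=-(\sigma+2)\chi'$. Integrating this total derivative in both terms gives
$$t_{12}=\frac{\sigma+2}{4\omega^2}\int\chi\,(U_{11}-U_{22})\,dx+O(\omega^{-3}).$$
The BPS equations also give
$$\int\chi\phi^2dx=-\int\phi\chi'dx=\int\chi\,d\phi\equiv\mathcal S,$$
which is the area between the orbit and the $\phi$ axis. By (4), the integral in $t_{12}$ equals $\sigma(\sigma-1)\mathcal S$. Moreover $\mathcal S=2\int_0^h|\phi|\,d\chi$, and (2) shows that this increases strictly with $h$. Inserting $T_{12}=|t_{12}|^2$ in (5), we find the following.

**Result 3.** *For every $\sigma>0$ and every BPS wall between the outer vacua, as $\omega\to\infty$,*
$$t_{12}=\frac{\sigma(\sigma-1)(\sigma+2)\,\mathcal S}{4\omega^2}+O(\omega^{-3}),\qquad f_2=\frac{\sigma^2(\sigma-1)^3(\sigma+1)(\sigma+2)^2\,\mathcal S^2}{32\,\omega^5}+O(\omega^{-6}). \tag{22}$$
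*For $\lambda\ne\mu$, the leading coefficient of $|f_2|$ increases strictly towards the critical limit. Fast $\chi$ particles push a two-field wall if $\lambda>\mu$ and pull it if $\lambda<\mu$.*

The two calculations check each other. For $\sigma=4$ the critical limit has $\mathcal S=8/3$, so (22) gives $t_{12}\simeq48/\omega^2$. In (20), $\alpha(-q)$ is exponentially small at large $\omega$ and $|\alpha_j(q)|^2\simeq k_j/q$. This leaves $T_{12}\simeq48^2/(\omega^2+48)^2$, in agreement.

Result 3 shows that every two-field wall with $\sigma\ne1$ feels a force. The remaining cases are the known decoupled ones [7,8].

- For $\sigma=1$, the fields $\phi\pm\chi$ are two independent $\phi^4$ kinks. Both are reflectionless and the masses are equal, so $f_2=0$.
- For the one-field wall, $U$ is diagonal and $U_{22}=1-(1+\sigma/2)\,{\rm sech}^2(\sigma x/2)$. This Pöschl–Teller potential has index $2/\sigma$, and it is reflectionless exactly when that index is an integer [12].

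Therefore *a BPS wall between the outer vacua has $f_2=0$ at all energies if and only if $\lambda=\mu$, or $\chi\equiv0$ and $2\mu/\lambda$ is an integer.*

**Acceleration of the wall.** A beam of $\chi$ particles with flux $J$ gives a wall at rest the acceleration $Jf_2/M_{\rm wall}$, where $M_{\rm wall}$ is its tension. In [4,5] this quantity is taken to be proportional to the second derivative of the scale factor, and $f_2$ is set equal to $2k_2R_2$. The results above affect that scenario in four ways.

1. For $\lambda=4\mu$ and $1<\omega<2$, the acceleration approaches its largest possible value $2k_2J/M_{\rm wall}$, at the rate (19). This proves the saturation proposed in [5] for the coupled system.
2. For $\lambda=4\mu$ and $2<\omega<4$, it does not saturate. It keeps oscillating as a function of $\ln(1-16c_0)$.
3. For $\lambda=\mu$ it vanishes for every $c_0$. Any reflection by the effective potentials given for this case in [5] is an artifact of the one-field truncation.
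4. The wall of [4] with $\lambda=4\mu$ is $\phi=\tanh x$, $\chi=\sqrt2\,{\rm sech}\,x$. It has constant $U_{22}$ and so appears to feel no force. In fact $\mathcal S=\pi/\sqrt2$, and (22) gives $f_2\simeq1215\pi^2/\omega^5$.

## 3 Final remarks

The identities (7) and (8) reduce the coupled fluctuations of the critical wall with $\lambda=4\mu$ to two hypergeometric equations. They give its reflection coefficients and the force on it at every energy, and they determine the scattering by nearly critical walls. For general couplings, the suggestion of [5] that the critical limit maximizes the force holds in two precise senses. The lighter particles are totally reflected below the inner mass, apart from possible eigenvalues of the critical wall. At high energy, the leading force grows with the area $\mathcal S$.

All results concern linear fluctuations of a flat classical wall in its rest frame. Result 2 is a limit at fixed energy and Result 3 is a limit for a fixed wall. We have not found a closed form for the scattering matrix at arbitrary $c_0$. One-loop effects, which lift the degeneracy [7,8], are not included. A quadratic growth of the scale factor further requires the flux and energy of the beam to stay constant in the frame of the wall. That is an assumption of the scenario [4,5], and we make no claim about its agreement with observations.
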